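\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\hfill$\blacksquare$\end{trivlist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\uG}{\underline{G}}

\title{Non-identification of the elasticity of intertemporal substitution\\ under heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elasticity of intertemporal substitution (EIS) is usually estimated from the Epstein-Zin Euler equation with lagged instruments, and the specification is checked by an overidentification test. The approach requires no knowledge of wealth, of risk aversion or of the agent's information. We prove that no method with these features can identify the EIS when heteroskedasticity is unrestricted. Take any bounded stationary ergodic process of consumption growth, risky returns and instruments that meets a support condition. For every EIS other than one, and all large enough risk aversion, we construct a stationary economy that generates exactly this process. The instruments may be strong and the overidentifying restrictions may hold. We then fix the preference parameters. Unless utility is of the power form, the model implies no nontrivial moment equality in the observables, and its testable content is one conditional moment inequality. As a result, valid confidence sets for the EIS are uninformative even if risk aversion is known to be close to one. Finally, we show that prior bounds on both risk aversion and long-run consumption risk can restore partial identification.
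\end{abstract}

\section{Introduction}

Instrumental variables (IV) estimates of the elasticity of intertemporal substitution (EIS) rest on one moment restriction: the residual $u_{t+1}=\Delta c_{t+1}-\psi r_{t+1}$ cannot be predicted. Here $\Delta c$ is log consumption growth, $r$ is a log real return and $\psi$ is the EIS (Hansen and Singleton, 1983; Hall, 1988). With the preferences of Epstein and Zin (1989) and Weil (1989), the restriction follows from joint lognormality and homoskedasticity. It involves neither risk aversion nor the return on total wealth, which is not observed. Yogo (2004) shows that IV estimation survives heteroskedasticity if the instruments are uncorrelated with certain conditional variances, and his data have become a standard example for methods that are robust to weak instruments and heteroskedasticity (e.g.\ Montiel Olea and Pflueger, 2013).

Published estimates of the EIS vary widely, and it is natural to ask whether the moment restriction is at fault. Lane and Windmeijer (2025) address this with the $J$-test of Hansen (1982) and the $KP$-test of Kleibergen and Paap (2006). They attribute the frequent rejections by $J$ to weak instruments, find that $KP$ rarely rejects, and conclude that invalid instruments are an unlikely explanation. However, one of the variances in Yogo's condition is that of the unobserved wealth return. Bansal and Yaron (2004) show in a calibrated model that time-varying volatility biases the regression, and Beeler and Campbell (2012) dispute that the bias is large enough to matter. Behind this debate lie two questions which, to our knowledge, have not been answered. Does the distribution of the data determine the EIS at all? And which overidentifying restrictions does the model imply?

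In this paper we answer both questions for the exact model, with no log-linearisation. Our main result, Theorem \ref{thm main}, is that the EIS is not identified in the strongest possible sense. Suppose, for example, that consumption growth and returns have a conditional density that is bounded above and away from zero on a rectangle around the origin. Then \emph{every} $\psi\neq1$ is consistent with the entire law of the data. The economies that we construct are stationary and ergodic, the agent optimises, and the wealth-consumption ratio is almost constant. The agent's only informational advantage is a binary signal, of varying precision, about next period's consumption. The problem is therefore separate from instrument strength, and no choice of instruments, estimator or overidentification test removes it.

Theorem \ref{thm main} uses large risk aversion, so we next hold the preference parameters fixed. Outside the power utility case, we show that the model implies no nontrivial moment equality, and so has no overidentifying restrictions in the usual sense (Theorem \ref{thm noeq}). It does imply a conditional moment inequality, and every process that satisfies the inequality is a limit of stationary economies (Theorem \ref{thm sharp}). It follows that a prior bound on risk aversion is not enough to make confidence sets informative. We then give a positive result. When the EIS is below one and the agent prefers early resolution of uncertainty, bounds on risk aversion and on long-run consumption risk together bound the IV bias, whatever the agent knows (Theorem \ref{thm bound}).

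The closest earlier results differ in what they leave free. Kocherlakota (1990) shows that Epstein-Zin and power utility are observationally equivalent when consumption growth is i.i.d.\ and investment opportunities are constant, a case in which no instrument is relevant. Kubler (2004) shows that recursive utility with a nonparametric aggregator places few restrictions on finite sets of choices. We keep the three-parameter model and allow general dynamics in the data. Chen, Favilukis and Ludvigson (2013) and Christensen (2017) dispense with wealth data by treating the continuation value as a function of observed state variables. Our results show that some such assumption is indispensable. In spirit, Theorem \ref{thm main} is a representative-agent counterpart to Constantinides and Duffie (1996), who rationalise given asset prices by a choice of idiosyncratic income risk.

Section \ref{sec model} sets out the model and derives the moment inequality. Section \ref{sec ident} contains the main theorem and its implications for overidentification testing. Section \ref{sec fixed} treats fixed preferences, and Section \ref{sec bound} gives the bound on the IV bias. Proofs are collected in the Appendix.

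\section{Lifecycle consumption model and moment restrictions}\label{sec model}

The agent has utility
\begin{equation}\label{eq utility}
U_t^{\rho}=(1-\delta)C_t^{\rho}+\delta\big(\E_t[U_{t+1}^{1-\gamma}]\big)^{1/\vp},\qquad \rho=1-\frac1\psi,\qquad \vp=\frac{1-\gamma}{\rho},
\end{equation}
where $\E_t$ is expectation given her information $\cF_t$, $\delta\in(0,1)$ is the discount factor and $\gamma$ is relative risk aversion. We take $\psi,\gamma\in(0,\infty)\setminus\{1\}$ throughout, as (\ref{eq utility}) requires. Power utility is the case $\vp=1$, that is $\gamma=1/\psi$. When $\vp\ne1$ we write $q=\vp/(\vp-1)$.

Let $G_t=C_t/C_{t-1}$ and let $R_t$ be a $d$-vector of gross real returns, with logarithms $\Delta c_t$ and $r_t$. The econometrician observes $X_t=(\Delta c_t,r_t',z_t')'$, where $z_t$ collects any other variables, and her information is $\cX_t=\sigma(X_s:s\le t)$. Any $\cX_t$-measurable variable may serve as an instrument. We write $\iota$ for a conformable vector of ones.

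\begin{assum}\label{as data}
$(X_t)_{t\in\mathbb{Z}}$ is strictly stationary, ergodic and bounded.
\end{assum}

\subsection{Economies}

Wealth obeys $W_{t+1}=R_{w,t+1}(W_t-C_t)$. In terms of the wealth-consumption ratio $K_t=W_t/C_t$, this reads
\begin{equation}\label{eq budget}
R_{w,t+1}=\frac{G_{t+1}K_{t+1}}{K_t-1}.
\end{equation}
Define
\begin{equation}\label{eq sdf}
B_{t+1}=\delta G_{t+1}^{-1/\psi},\qquad M_{t+1}=B_{t+1}^{\vp}R_{w,t+1}^{\vp-1},\qquad L_{t+1}=M_{t+1}R_{w,t+1}.
\end{equation}
Then $M_{t+1}$ is the stochastic discount factor, and the Euler equations for wealth and for the observed assets are
\begin{equation}\label{eq euler}
\E_t[L_{t+1}]=1,\qquad \E_t[M_{t+1}R_{t+1}]=\iota .
\end{equation}

\begin{defn}\label{def economy}
An economy with parameters $(\delta,\psi,\gamma)$ is a filtration $(\cF_t)$ and an adapted, stationary, ergodic process $(X_t,K_t)$ with $K_t>1$, such that $X_t$ and $\ln(K_t-1)$ are bounded and (\ref{eq budget})--(\ref{eq euler}) hold. It generates any process with the same law as $(X_t)$.
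\end{defn}

The definition places no restriction on heteroskedasticity. In other respects it is demanding, which strengthens the negative results below. In particular, it excludes solutions of the Euler equations that are not optimal plans.

To make this precise, define the utility of a positive adapted plan $\tilde C$ by solving (\ref{eq utility}) backwards from $\tilde U_n^\rho=(1-\delta)\tilde C_n^\rho$ and letting $n\to\infty$. The limit exists in $[0,\infty]$ because $\tilde U_t^\rho$ is nondecreasing in $n$. Call $\tilde C$ affordable if some adapted $\tilde W\ge0$ satisfies $\tilde W_0=W_0$ and $\tilde C_t+\E_t[M_{t+1}\tilde W_{t+1}]\le\tilde W_t$ for all $t\ge0$. This covers trading in the wealth portfolio, the observed assets and any other claim priced by $M$.

\begin{lem}\label{lem optimal}
In any economy, the plan $C$ has utility $U_t=C_t[(1-\delta)K_t]^{1/\rho}$, and no affordable plan has higher utility at date $0$.
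\end{lem}

Each economy is thus a representative-agent equilibrium with endowment $C$ and with the observed assets in zero net supply.

\subsection{Moment restrictions}

Let $u_{t+1}=\Delta c_{t+1}-\psi r_{1,t+1}$ be the residual for the first asset. IV estimation and overidentification testing are based on the restriction
\begin{equation}\label{eq iv}
\E[u_{t+1}\,|\,\cX_t]\ \text{ is constant.}
\end{equation}
What the Euler equations deliver, once the wealth return is eliminated, is an inequality. By a \emph{pricing kernel} we mean a time-invariant measurable function $m_{t+1}>0$ of $(X_s)_{s\le t+1}$ such that $\ln m_{t+1}$ is bounded and $\E[m_{t+1}R_{t+1}|\cX_t]=\iota$. Its existence is a no-arbitrage condition, and is automatic when $d=1$.

\begin{lem}\label{lem ineq}
Let $\vp\neq1$. In any economy, each observed return satisfies
\begin{equation}\label{eq dual}
\vp(\vp-1)\big(\E[(B_{t+1}R_{j,t+1})^{\vp}\,|\,\cX_t]-1\big)\ge0,
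\end{equation}
and some pricing kernel satisfies
\begin{equation}\label{eq primal}
\vp\big(\E[(m_{t+1}/B_{t+1})^{q}\,|\,\cX_t]-1\big)\le0.
\end{equation}
If $d=1$, any process satisfying Assumption \ref{as data} and (\ref{eq dual}) has a pricing kernel satisfying (\ref{eq primal}).
\end{lem}

Epstein and Zin (1991) impose (\ref{eq dual}) with equality, using a market return as a proxy for $R_w$. The lemma says that the error from using any proxy has a known sign. Its proof uses the same convexity as the bounds on powers of a discount factor in Snow (1991) and Almeida and Garcia (2017).

The proof of (\ref{eq dual}) does not use boundedness, and this explains the textbook case. If $X$ is stationary and Gaussian, conditional variances are constant, so (\ref{eq dual}) bounds $\E[u_{t+1}|\cX_t]$ on one side. A Gaussian variable that is bounded on one side is constant, which gives (\ref{eq iv}). This argument depends on arbitrarily extreme values of the instruments. We now show that for bounded data its conclusion can fail completely.

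\section{Identification under heteroskedasticity}\label{sec ident}

Let $\nu_G$ be the unconditional law of $G_t$ and let $\uG$ be the lower endpoint of its support.

\begin{assum}\label{as support}
$\nu_G(\{\uG\})=0$. There are constants $G_1>\uG$, $\bar R>\uG$ and $\Lambda\ge1$, and a law $\nu_R$ on $\mathbb{R}^d$ with mean $\bar R\iota$ and nonsingular variance, such that almost surely
\begin{align*}
\PP(G_{t+1}\in D_1\,|\,\cX_t)&\le\Lambda\,\nu_G(D_1),\\
\PP(G_{t+1}\in D_1,\ R_{t+1}\in D_2\,|\,\cX_t)&\ge\Lambda^{-1}\nu_G(D_1)\,\nu_R(D_2)
\end{align*}
for all Borel sets $D_1\subset[\uG,G_1]$ and $D_2\subset\mathbb{R}^d$.
\end{assum}

Assumption \ref{as support} concerns only the left tail of consumption growth. The past may change the probability of very low growth by at most a bounded factor, and returns must remain risky when growth is very low. A riskless real asset is excluded, but equities and the ex post real return on nominal bills are risky. Section \ref{sec fixed} allows riskless assets.

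The assumption holds with $\uG<1=\bar R$ if, given $\cX_t$, $(\Delta c_{t+1},r_{t+1})$ is supported on a fixed rectangle with the origin in its interior, and has a density there that is uniformly bounded above and away from zero. It also holds after an arbitrarily small contamination of any process satisfying Assumption \ref{as data}: independently at each date, with small probability, replace $(\Delta c_t,r_t)$ by a uniform draw from a large enough rectangle. No Markov property is needed.

The following is our main result.

\begin{thm}\label{thm main}
Let Assumptions \ref{as data} and \ref{as support} hold. Take any $\psi\ne1$ with $\uG^{1/\psi}<\bar R$, and set $\delta=\uG^{1/\psi}/\bar R$. Then for every sufficiently large $\gamma$ there is an economy with parameters $(\delta,\psi,\gamma)$ that generates $X$. In this economy the agent observes $X_t$ and two binary variables at each date, and $K_t$ takes at most three values, all of which tend to $\bar R/(\bar R-\uG)$ as $\gamma\to\infty$.
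\end{thm}

\begin{corol}\label{cor main}
Let Assumptions \ref{as data} and \ref{as support} hold with $\uG<1\le\bar R$. Then the identified set for $\psi$ is the whole parameter space $(0,\infty)\setminus\{1\}$. Any confidence set whose asymptotic coverage is at least $1-\alpha$ in each economy contains, under $X$, every given $\psi\ne1$ with asymptotic probability at least $1-\alpha$. No estimator of $\psi$ is consistent in every economy.
\end{corol}

The construction works through the timing of news. Each period the agent may be warned that next period's growth will be very low, and she knows whether the warning system is currently precise or imprecise. Since she prefers early resolution of uncertainty, precision affects her continuation value and hence her discount factor. We let the probability of an imprecise system depend on realised returns. This gives the discount factor whatever covariance with returns the Euler equations require, while the law of the observables is untouched. That news about the informativeness of future signals is priced is the basis of the test for early resolution in Ai, Bansal, Guo and Yaron (2023). Our contribution is to show that this channel can fit any law satisfying Assumption \ref{as support} exactly. The device of randomising over a fixed set of continuation values is borrowed from repeated games (Abreu, Pearce and Stacchetti, 1990). Here it makes the Euler equations linear.

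The risk aversion required by the proof is very large, and we do not offer these economies as calibrations. They show that the EIS cannot be learned while remaining agnostic about risk aversion, which is what the IV approach sets out to do.

\subsection{Overidentification testing}\label{sec oid}

Under Corollary \ref{cor main}, the 2SLS and LIML estimators, the first-stage $F$-statistic and the $J$ and $KP$ statistics have the same joint distribution in economies with every value of the EIS. For a concrete case let $d=1$, and let $(z_t,\epsilon_{c,t+1},\epsilon_{r,t+1})$ be i.i.d.\ on $[-1,1]^{k_z+2}$, with $k_z\ge2$ and density proportional to
\[
(1+\epsilon_c\,z'\Pi_c)(1+\epsilon_r\,z'\Pi_r),\qquad \|\Pi_c\|_1<1,\quad\|\Pi_r\|_1<1.
\]
Put $\Delta c_t=\varsigma\epsilon_{c,t}$ and $r_t=\varsigma\epsilon_{r,t}$ for some $\varsigma>0$. The corollary applies, and the reduced form is
\begin{equation}\label{eq example}
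\E[\Delta c_{t+1}|\cX_t]=\tfrac{\varsigma}{3}z_t'\Pi_c,\qquad \E[r_{t+1}|\cX_t]=\tfrac{\varsigma}{3}z_t'\Pi_r .
\end{equation}
Suppose that $\Pi_r\neq0$ and $\Pi_c=\beta\Pi_r$. Then the instruments are strong and $\Delta c_{t+1}-\beta r_{t+1}$ is unpredictable. By standard theory, 2SLS and LIML converge to $\beta$, and $J$ and $KP$ converge in distribution to $\chi^2(k_z-1)$. Yet the EIS can take any value. If instead $\Pi_c$ and $\Pi_r$ are linearly independent, the overidentifying restrictions are false although the Epstein-Zin model is exactly correct.

None of this conflicts with the size comparison in Lane and Windmeijer (2025), which concerns the rank of the reduced form. It does limit the economic conclusion. Even certain knowledge that the rank restriction holds would not show that the IV estimand is close to the EIS.

\section{Testable restrictions with fixed preferences}\label{sec fixed}

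We now fix $(\delta,\psi,\gamma)$ and drop Assumption \ref{as support}. A process $R_w$ that solves the Euler equations need not come from an economy, since (\ref{eq budget}) may have no bounded solution $K$. The next lemma repairs this by changing the data on a small fraction of dates.

\begin{lem}\label{lem complete}
Let $(X_t,\ln R_{w,t})$ be stationary, ergodic, bounded and adapted to a filtration under which (\ref{eq euler}) holds. For every $\ve\in(0,1)$ there is an economy with the same parameters, defined on an extension of the probability space, whose observables $X^\ve$ have the following properties:\\
(a) $\PP(X^\ve_t\ne X_t)\le\ve$.\\
(b) Whenever $X_t^\ve\neq X_t$, growth and returns are known to the agent one period in advance, and $u_t^\ve=\psi\ln\delta$.\\
(c) If $\E[\ln R_{w,t}]=\E[\Delta c_t]$, then $X^\ve$ is bounded uniformly in $\ve$.
\end{lem}

By (a), the laws of a sample of size $T$ from $X$ and from $X^\ve$ are within $T\ve$ in total variation. By (b), the approximation does not rely on rare disasters of the kind introduced by Rietz (1988), since consumption and returns contain no surprise on the exceptional dates. Under (c), all moments converge as well. The wealth-consumption ratio is bounded in each economy, but it grows as $\ve\to0$.

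\begin{thm}\label{thm sharp}
Let Assumption \ref{as data} hold and let $\vp\neq1$.\\
(i) If some pricing kernel satisfies (\ref{eq primal}), then for every $\ve\in(0,1)$ there is an economy with parameters $(\delta,\psi,\gamma)$ that has properties (a) and (b).\\
(ii) If $\vp<1$, every pricing kernel satisfies (\ref{eq primal}) for all sufficiently small $\delta$.\\
(iii) If $0<\vp<1$ and a pricing kernel exists, then for all sufficiently small $\delta$ the observables in (i) can be taken bounded uniformly in $\ve$.
\end{thm}

Inequality (\ref{eq primal}) is necessary by Lemma \ref{lem ineq}, and by (i) no finite sample can distinguish a process that satisfies it from the model. In this sense it is the entire testable content of the model. With one asset, the same is true of the explicit inequality (\ref{eq dual}).

\begin{corol}\label{cor power}
Let $X$ satisfy Assumption \ref{as data} and have a pricing kernel, and fix $(\psi,\gamma)$ with $\vp<1$. There is a constant $b$ for which the following holds at every sample size. Any test with level $\alpha$ over the economies that have these values of $(\psi,\gamma)$ and satisfy $|u_t|\le b$ rejects with probability at most $\alpha$ under $X$. If $0<\vp<1$, the condition $|u_t|\le b$ can be replaced by $\|X_t\|\le b$.
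\end{corol}

If it is known that $\gamma=10$, for example, then there is no power against any $\psi>1$ or any $\psi<0.1$. Moreover, $0<\vp<1$ exactly when $\gamma$ lies strictly between $1$ and $1/\psi$. So there is no power against any $\psi\ne1$, even if $\gamma$ is known to lie in an arbitrarily small neighbourhood of one. The logic is that of Bahadur and Savage (1956). The result gives an exact form to the concern of Chen, Dou and Kogan (2024) that asset pricing models which rely on hard-to-measure dynamics are difficult to refute.

The next result covers all preferences other than power utility, including $\vp>1$.

\begin{thm}\label{thm noeq}
Fix $(\delta,\psi,\gamma)$ with $\vp\neq1$, and let $g$ be measurable and bounded on bounded sets. If $\E[g(X_1,\dots,X_T)]=0$ in every economy with these parameters, then $\E[g(X_1,\dots,X_T)]=0$ for every process satisfying Assumption \ref{as data}.
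\end{thm}

The only moment equalities implied by the model are therefore those, such as $\E[X_2-X_1]=0$, that hold without it. In particular, no such parameter value implies (\ref{eq iv}), since (\ref{eq iv}) entails $\E[(z_t-z_{t-1})u_{t+1}]=0$. No nonlinear correction based on observables can repair the moment condition. The theorem is false for $\vp=1$, where $\E[z_t(B_{t+1}R_{j,t+1}-1)]=0$ is the restriction of Hansen and Singleton (1982). Power utility is thus the only member of the Epstein-Zin family that has overidentifying restrictions in the observables.

\section{Partial identification with bounded long-run risk}\label{sec bound}

Section \ref{sec ident} leaves the law of consumption alone and uses large risk aversion. Section \ref{sec fixed} fixes risk aversion and alters consumption at long horizons. We now restrict both.

\begin{assum}\label{as lrr}
There are constants $\omega$ and $\sigma$ such that, for all $n\ge1$,
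\begin{align*}
\ln\E\Big[\exp\Big\{(1-\gamma)\sum_{t=1}^n(\Delta c_t-\E[\Delta c_t])\Big\}\Big]&\le\tfrac12n(\gamma-1)^2\omega^2,\\
\ln\E\big[\exp\{-(\vp/\psi)(u_t-\E[u_t])\}\big]&\le\tfrac12(\vp/\psi)^2\sigma^2 .
\end{align*}
\end{assum}

Here $\omega^2$ plays the role of the variance per period of cumulative consumption growth at all horizons, and $\sigma^2$ that of the residual variance. Both conditions involve observables only.

\begin{thm}\label{thm bound}
Consider any economy with $\vp>1$ that satisfies Assumption \ref{as lrr}. Then
\begin{equation}\label{eq entropy}
\E[-\ln L_{t+1}]\le\tfrac12(\gamma-1)^2\omega^2,
\end{equation}
and every instrument $\tilde z_t$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq bias}
|\textup{Cov}(\tilde z_t,u_{t+1})|\le\frac{\gamma-1}{2}\Big[(\gamma\psi-1)\,\omega^2+\frac{\sigma^2}{1-\psi}\Big].
\end{equation}
\end{thm}

For $\psi<1$, the condition $\vp>1$ means $\gamma>1/\psi$, a preference for early resolution. Inequality (\ref{eq entropy}) is an upper counterpart to the entropy lower bounds of Bansal and Lehmann (1997), and holds for every information structure. Dividing (\ref{eq bias}) by $|\textup{Cov}(\tilde z_t,r_{1,t+1})|$ bounds the distance between the IV estimand and $\psi$, so weak instruments loosen the bound.

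The theorem also shows that large risk aversion cannot be removed from Theorem \ref{thm main}. In the example of Section \ref{sec oid}, Hoeffding's lemma allows $\omega=\varsigma$ and $\sigma=(1+\psi)\varsigma$. If $\psi<1$ and $\Pi_c\ne\psi\Pi_r$, then by (\ref{eq example}) the left side of (\ref{eq bias}) is proportional to $\varsigma$ for a suitable instrument. Any $\gamma>1/\psi$ that generates the data must then be at least of order $\varsigma^{-1/2}$ as $\varsigma\to0$. We do not claim that (\ref{eq bias}) is sharp, and we have no two-sided analogue for $\vp<1$.

\section{Conclusion}

We have studied what consumption, returns and instruments reveal about Epstein-Zin preferences when wealth is unobserved and heteroskedasticity is unrestricted. Under a support condition, every value of the EIS is consistent with the exact law of the data. At fixed preferences other than power utility, the model implies a moment inequality and no moment equality.

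There are two implications. For econometric practice, a heteroskedasticity-robust overidentification test assesses a rank restriction on the reduced form, and neither outcome of the test shows whether the IV estimand is the EIS. For macroeconomics, estimates of the EIS from Euler equations rest on further assumptions, such as power utility, an observed state vector, a parametric model of volatility, or bounds on both risk aversion and long-run risk. We suggest that such assumptions be reported as identifying assumptions. Designs that use other information, such as the responses of saving to identified shocks studied by Flynn, Schmidt and Toda (2022), are outside the scope of our negative results.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abreu, D., Pearce, D., \& Stacchetti, E. (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 58.
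\item Ai, H., Bansal, R., Guo, H., \& Yaron, A. (2023). Identifying preference for early resolution from asset prices. NBER Working Paper 31087.
\item Almeida, C., \& Garcia, R. (2017). Economic implications of nonlinear pricing kernels. \emph{Management Science}, 63.
\item Bahadur, R. R., \& Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics}, 27.
\item Bansal, R., \& Lehmann, B. N. (1997). Growth-optimal portfolio restrictions on asset pricing models. \emph{Macroeconomic Dynamics}, 1.
\item Bansal, R., \& Yaron, A. (2004). Risks for the long run: A potential resolution of asset pricing puzzles. \emph{Journal of Finance}, 59.
\item Beeler, J., \& Campbell, J. Y. (2012). The long-run risks model and aggregate asset prices: An empirical assessment. \emph{Critical Finance Review}, 1.
\item Chen, H., Dou, W. W., \& Kogan, L. (2024). Measuring ``dark matter'' in asset pricing models. \emph{Journal of Finance}, 79.
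\item Chen, X., Favilukis, J., \& Ludvigson, S. C. (2013). An estimation of economic models with recursive preferences. \emph{Quantitative Economics}, 4.
\item Christensen, T. M. (2017). Nonparametric stochastic discount factor decomposition. \emph{Econometrica}, 85.
\item Constantinides, G. M., \& Duffie, D. (1996). Asset pricing with heterogeneous consumers. \emph{Journal of Political Economy}, 104.
\item Epstein, L. G., \& Zin, S. E. (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica}, 57.
\item Epstein, L. G., \& Zin, S. E. (1991). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: An empirical analysis. \emph{Journal of Political Economy}, 99.
\item Flynn, J. P., Schmidt, L. D. W., \& Toda, A. A. (2022). Robust comparative statics for the elasticity of intertemporal substitution. arXiv:2201.10673.
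\item Hall, R. E. (1988). Intertemporal substitution in consumption. \emph{Journal of Political Economy}, 96.
\item Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50.
\item Hansen, L. P., \& Singleton, K. J. (1982). Generalized instrumental variables estimation of nonlinear rational expectations models. \emph{Econometrica}, 50.
\item Hansen, L. P., \& Singleton, K. J. (1983). Stochastic consumption, risk aversion, and the temporal behavior of asset returns. \emph{Journal of Political Economy}, 91.
\item Kleibergen, F., \& Paap, R. (2006). Generalized reduced rank tests using the singular value decomposition. \emph{Journal of Econometrics}, 133.
\item Kocherlakota, N. R. (1990). Disentangling the coefficient of relative risk aversion from the elasticity of intertemporal substitution: An irrelevance result. \emph{Journal of Finance}, 45.
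\item Kubler, F. (2004). Is intertemporal choice theory testable? \emph{Journal of Mathematical Economics}, 40.
\item Lane, S., \& Windmeijer, F. (2025). Overidentification testing with weak instruments and heteroskedasticity. arXiv:2509.21096.
\item Montiel Olea, J. L., \& Pflueger, C. (2013). A robust test for weak instruments. \emph{Journal of Business \& Economic Statistics}, 31.
\item Rietz, T. A. (1988). The equity risk premium: A solution. \emph{Journal of Monetary Economics}, 22.
\item Snow, K. N. (1991). Diagnosing asset pricing models using the distribution of asset returns. \emph{Journal of Finance}, 46.
\item Weil, P. (1989). The equity premium puzzle and the risk-free rate puzzle. \emph{Journal of Monetary Economics}, 24.
\item Yogo, M. (2004). Estimating the elasticity of intertemporal substitution when instruments are weak. \emph{Review of Economics and Statistics}, 86.
\end{list}}

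\appendix
\section*{\LARGE Appendix}

We use two standard facts from ergodic theory. An ergodic stationary process and an independent mixing stationary process are jointly ergodic. A time-invariant measurable function of a stationary ergodic process is stationary and ergodic.

\section{Proofs for Section \ref{sec model}}

\begin{proof}[Proof of Lemma \ref{lem optimal}]
By (\ref{eq budget}) and (\ref{eq sdf}),
\begin{equation}\label{eq L}
L_{t+1}=\Big(\frac{\delta G_{t+1}^{\rho}K_{t+1}}{K_t-1}\Big)^{\vp},
\end{equation}
so $\E_t[L_{t+1}]=1$ is equivalent to
\begin{equation}\label{eq K}
K_t=1+\delta\big(\E_t[(G_{t+1}^{\rho}K_{t+1})^{\vp}]\big)^{1/\vp}.
\end{equation}
Hence $U_t=C_t[(1-\delta)K_t]^{1/\rho}$ solves (\ref{eq utility}), and $L_{t+1}=U_{t+1}^{1-\gamma}/\E_t[U_{t+1}^{1-\gamma}]$. For a plan $\tilde C$ truncated at date $n$, put $a_t=\tilde C_t/C_t$ and $y_t=\tilde U_t/U_t$. Then $y_n^\rho=a_n^\rho/K_n$, and for $t<n$,
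\begin{equation}\label{eq ratio}
y_t^{\rho}=\frac{a_t^{\rho}}{K_t}+\Big(1-\frac1{K_t}\Big)\big(\E_t[L_{t+1}y_{t+1}^{1-\gamma}]\big)^{1/\vp}.
\end{equation}
Let $\bar K$ bound $K_t$. For $\tilde C=C$, backward induction gives $0\le1-y_t^\rho\le(1-1/\bar K)^{n-t+1}$. So $C$ has utility $U_t$.

Now let $\tilde C$ be affordable. Since $\rho<1$ and $1-\gamma<1$, two applications of the power mean inequality to (\ref{eq ratio}) give
\[
y_t\le a_t/K_t+(1-1/K_t)\E_t[L_{t+1}y_{t+1}].
\]
With $x_t=\tilde W_t/W_t$, affordability reads $x_t\ge a_t/K_t+(1-1/K_t)\E_t[L_{t+1}x_{t+1}]$. Put $D_t=\prod_{s=0}^{t-1}(1-1/K_s)L_{s+1}$. Iterating the two inequalities yields
\[
\sum_{t\ge0}\E_0[D_ta_t/K_t]\le1,\qquad y_0\le\sum_{t<n}\E_0[D_ta_t/K_t]+\E_0[D_na_nK_n^{-1/\rho}].
\]
The last term is at most a constant times the $n$th term of the convergent series. Therefore $\lim_ny_0\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem ineq}]
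Omit the subscript $t+1$. We have $\E_t[L]=1$, $\E_t[LR_j/R_w]=1$ and $\E_t[(BR_j)^\vp]=\E_t[L(R_j/R_w)^\vp]$. The function $x^\vp$ is convex if $\vp(\vp-1)>0$ and concave otherwise. Jensen's inequality under the density $L$, followed by conditioning on $\cX_t$, gives (\ref{eq dual}).

Next, $m=\E[M|\cX_{t+1}]$ is a pricing kernel, and $(M/B)^q=L$. The function $x^q$ is convex if $\vp>0$ and concave if $\vp<0$, so conditional Jensen gives (\ref{eq primal}).

Finally, let $d=1$ and $N_t=\E[(BR)^\vp|\cX_t]$. Then $m=B^\vp R^{\vp-1}/N_t$ is a pricing kernel with $\E[(m/B)^q|\cX_t]=N_t^{-1/(\vp-1)}$. So (\ref{eq dual}) implies (\ref{eq primal}).
\end{proof}

\section{Proofs for Section \ref{sec ident}}

\begin{proof}[Proof of Theorem \ref{thm main}]
All limits are taken as $\gamma\to\infty$, so that $|\vp|\to\infty$. Let $\kappa=\uG/\bar R=\delta\uG^{\rho}\in(0,1)$.

\medskip\noindent\emph{Step 1: normalisation.} Define
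\[
w=\E[G_t^{1-\gamma}],\quad H(G)=\frac{G^{1-\gamma}}{w},\quad \kappa_\gamma=\delta w^{1/\vp},\quad F(e)=\Big(1+\frac{e^{1/\vp}-1}{\kappa_\gamma}\Big)^{\vp}.
\]
Since $w^{1/(1-\gamma)}\to\uG$, we have $\kappa_\gamma\to\kappa$. For each fixed number $e>0$, $F(e)$ is well defined for large $\gamma$ and $F(e)\to e^{1/\kappa}$. For any $G'>\uG$ we have $w\ge\nu_G([\uG,G'])(G')^{1-\gamma}$. So $H\to0$ uniformly on $[G_0,\infty)$ for every $G_0>\uG$, and the probability measure $H\,d\nu_G$ converges weakly to the point mass at $\uG$.

We will set $K_t=e_t^{1/\vp}/(1-\kappa_\gamma)$, where $e_t$ takes three positive values that do not depend on $\gamma$. The values of $K_t$ then tend to $1/(1-\kappa)=\bar R/(\bar R-\uG)>1$. Since $K_t-1=\kappa_\gamma F(e_t)^{1/\vp}/(1-\kappa_\gamma)$, equations (\ref{eq budget}) and (\ref{eq L}) give
\begin{equation}\label{eq LM}
L_{t+1}=\frac{H(G_{t+1})\,e_{t+1}}{F(e_t)},\qquad M_{t+1}=\frac{H(G_{t+1})\,\chi(e_t,G_{t+1})\,e_{t+1}^{1-1/\vp}}{\bar R\,F(e_t)},
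\end{equation}
where $\chi(e,G)=\bar R\kappa_\gamma F(e)^{1/\vp}/G$. For fixed $e$, $\chi(e,G)\to\uG/G$ uniformly in $G\ge\uG$.

\medskip\noindent\emph{Step 2: constants.} Let $v=(1,R'/\bar R)'$, and let $\bar v$ bound $\|v\|$ on the support of $R_t$. The matrix $\Sigma=\int vv'\,d\nu_R$ is nonsingular and its first column is $\iota$, so
\begin{equation}\label{eq one}
v'\Sigma^{-1}\iota=1.
\end{equation}
Put $\eta=1/(2\Lambda)$ and define $A>0$ by $A^{1/\kappa-1}=\eta/2$. For $\pi\in(0,1/2)$ let
\[
a_0=(1-\pi)\pi^{\kappa}+\pi^{1-\kappa},\qquad a_1=(1-\pi)(1-\pi^{\kappa}).
\]
As $0<\kappa<1$, we can fix $\pi$ so small that
\begin{equation}\label{eq pi}
a_1>7/8,\qquad a_0\Lambda\bar v^2\|\Sigma^{-1}\|<\eta/4.
\end{equation}
As $\uG$ is not an atom, we can then fix $G_0\in(\uG,G_1]$ such that $S=[\uG,G_0]$ has $\nu_G(S)\le\pi/\Lambda$.

The latent state is a pair $(i,s)\in\{0,1\}^2$, where $i=1$ denotes the imprecise warning system and $s=1$ denotes a warning. Its associated values are
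\[
e_{0,0}=A\pi^{\kappa},\qquad e_{1,0}=A,\qquad e_{0,1}=e_{1,1}=A\pi^{-\kappa}.
\]
None of these constants depends on $\gamma$. If $i$ and $s$ are independent Bernoulli variables with means $\lambda$ and $\pi$, then
\begin{equation}\label{eq affine}
\E[e_{i,s}]=A(a_0+a_1\lambda),\qquad \E[e_{i,s}^{1-1/\vp}]=A(b_0+b_1\lambda),
\end{equation}
for constants $(b_0,b_1)\to(a_0,a_1)$.

\medskip\noindent\emph{Step 3: signals.} Let $p_t=\PP(G_{t+1}\in S|\cX_t)$, so that $p_t\le\pi$ by Assumption \ref{as support}. Put $\theta_0=\pi/2$ and $\theta_1=1/2$. Under system $i$, the probability of a warning when next period's growth is $G$ will be
\[
\phi_{i,t}(G)=\begin{cases}1-\theta_i,&G\in S,\\ \{\pi-(1-\theta_i)p_t\}/(1-p_t),&G\notin S.\end{cases}
\]
This lies in $[0,1]$, and $\E[\phi_{i,t}(G_{t+1})|\cX_t]=\pi$. The likelihood ratio in state $(i,s)$ is $\ell=\phi_{i,t}/\pi$ if $s=1$ and $\ell=(1-\phi_{i,t})/(1-\pi)$ if $s=0$. It is at most $1/\pi$, and on $S$ it equals a positive constant $\ell_S$ that depends only on $(i,s)$. Define $\bar\lambda=F(e_{i,s})/(A\ell_S)$. Using $F(e)\to e^{1/\kappa}$ and the definition of $A$,
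\begin{equation}\label{eq target}
\bar\lambda\to\eta(1-\pi)\ \text{ if }s=0,\qquad \bar\lambda\to\frac{\eta}{2(1-\theta_i)}\ \text{ if }s=1.
\end{equation}
All four limits lie in $[\eta/2,\eta]$.

\medskip\noindent\emph{Step 4: a linear system.} Fix $(i,s)$. Write $G,R$ for $G_{t+1},R_{t+1}$, and $\chi$ for $\chi(e_{i,s},G)$. We seek a function $\lambda=\lambda_{i,s,t}(G,R)$, which may also depend on the history of $X$, with values in $[0,3/4]$ and such that
\begin{equation}\label{eq system}
\begin{split}
\E\big[(\ell/\ell_S)\,H\,(a_0+a_1\lambda)\,\big|\,\cX_t\big]&=\bar\lambda,\\
\E\big[(\ell/\ell_S)\,H\chi\,(b_0+b_1\lambda)\,R/\bar R\,\big|\,\cX_t\big]&=\bar\lambda\iota.
\end{split}
\end{equation}
By Assumption \ref{as support}, the measure $\nu_G|_S\otimes\nu_R$ has a density $y_t(G,R)\in[0,\Lambda]$ with respect to the conditional law of $(G,R)$ given $\cX_t$, and $y_t=0$ for $G\notin S$. To obtain a version that is jointly measurable and time-invariant, take the Radon-Nikodym derivative of the product of the law of the history with $\nu_G|_S\otimes\nu_R$, with respect to the joint law of the history and $(G,R)$.

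Set $\lambda=y_t\,v'x_t$ for an $\cX_t$-measurable vector $x_t\in\mathbb{R}^{d+1}$. Then (\ref{eq system}) becomes $Nx_t=\bar\lambda\iota-n_t$, where
\[
N=\begin{pmatrix}a_1\int_SH\,d\nu_G&0\\0&\big(b_1\int_SH\chi\,d\nu_G\big)I_d\end{pmatrix}\Sigma,\qquad
n_t=\E\left[\frac{\ell}{\ell_S}H\begin{pmatrix}a_0\\ b_0\chi R/\bar R\end{pmatrix}\Bigg|\,\cX_t\right].
\]
The matrix $N$ is nonrandom, and $N\to a_1\Sigma$ by Step 1. In $n_t$, the event $G\notin S$ contributes $o(1)$, because $H\to0$ uniformly there and the other factors are bounded. On $S$ we have $\ell=\ell_S$, $\chi\le1+o(1)$ and $\E[H1\{G\in S\}|\cX_t]\le\Lambda$. Hence $\|n_t\|\le a_0\Lambda\bar v+o(1)$, uniformly over histories.

For large $\gamma$ put $x_t=N^{-1}(\bar\lambda\iota-n_t)$. By (\ref{eq one}),
\[
|a_1v'x_t-\bar\lambda|\le a_0\Lambda\bar v^2\|\Sigma^{-1}\|+o(1),
\]
uniformly over histories and returns. By (\ref{eq pi}) and (\ref{eq target}), for all large $\gamma$ we have $\eta/4\le a_1v'x_t\le5\eta/4$ in each of the four states, and so $0\le v'x_t\le3\eta/2$. Therefore $0\le\lambda\le3\eta\Lambda/2=3/4$. Fix any such $\gamma$, large enough that the three values of $K_t$ exceed one.

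\medskip\noindent\emph{Step 5: the economy.} Let $(\zeta_t)$ and $(\zeta_t')$ be i.i.d.\ uniform sequences on $[0,1]$, independent of each other and of $X$. Define
\[
s_t=1\{\zeta_t'\le\phi_{i_t,t}(G_{t+1})\},\qquad i_{t+1}=1\{\zeta_{t+1}\le\lambda_{i_t,s_t,t}(G_{t+1},R_{t+1})\}.
\]
Whenever $\zeta_t>3/4$ we have $i_t=0$, whatever the earlier states were. Almost surely such dates occur arbitrarily far in the past. So the recursion has a unique solution on $\mathbb{Z}$, which is a time-invariant measurable function of $(X,\zeta,\zeta')$. Hence $(X_t,i_t,s_t)$ is stationary and ergodic. The process $X$ has not been altered. Put $e_t=e_{i_t,s_t}$ and $\cF_t=\sigma(X_j,i_j,s_j:j\le t)$.

It remains to verify (\ref{eq euler}). Let $\mathcal{H}_t=\sigma(X_j,\zeta_j,\zeta'_{j-1}:j\le t)$. This contains $\cF_{t-1}$ and determines $i_t$, and $X_{t+1}$ has the same conditional law given $\mathcal{H}_t$ as given $\cX_t$. Thus $\PP(s_t=1|\mathcal{H}_t)=\pi$. By Bayes' rule, the law of $X_{t+1}$ given $\mathcal{H}_t$ and $s_t$ has density $\ell$ with respect to its law given $\cX_t$. Given also $X_{t+1}$, the variables $i_{t+1}$ and $s_{t+1}$ are independent Bernoulli with means $\lambda$ and $\pi$, since $\PP(s_{t+1}=1|\mathcal{H}_{t+1})=\pi$. Combining (\ref{eq LM}), (\ref{eq affine}) and (\ref{eq system}),
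\[
\E[L_{t+1}|\mathcal{H}_t,s_t]=\frac{A\ell_S\bar\lambda}{F(e_t)}=1,\qquad \E[M_{t+1}R_{t+1}|\mathcal{H}_t,s_t]=\frac{A\ell_S\bar\lambda}{F(e_t)}\,\iota=\iota.
\]
Conditioning on $\cF_t\subset\mathcal{H}_t\vee\sigma(s_t)$ gives (\ref{eq euler}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
If $\uG<1\le\bar R$, then $\uG^{1/\psi}<\bar R$ for every $\psi>0$, so Theorem \ref{thm main} applies to every $\psi\ne1$. The other claims follow because the data have the same law in all of these economies.
\end{proof}

\section{Proofs for Section \ref{sec fixed}}

\begin{proof}[Proof of Lemma \ref{lem complete}]
Let $Y_t=\ln(R_{w,t}/G_t)$, with $|Y_t|\le b$. For an integer $n$ to be chosen, put $k=\lceil\ve n/4\rceil$. Let $D=k$ if $\E[Y_t]=0$ and $D=nb+1$ otherwise, and put $P^*=n\exp(D+b+1)$. Divide time into blocks by an independent stationary renewal process whose gaps equal $n+k$ or $n+k+1$ with equal probability. This process is mixing, being a function of an irreducible aperiodic finite Markov chain. Add its whole path to the agent's information, which preserves (\ref{eq euler}).

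We construct $P_t=K_t-1$ on a block $(\tau,\tau']$, starting from $P_\tau=P^*$. As long as $t<\tau+n$ and $|\ln(P_t/P^*)|\le D$, keep $X_{t+1}$ and $R_{w,t+1}$ unchanged and set
\[
P_{t+1}=P_t\exp(Y_{t+1})-1.
\]
This is (\ref{eq budget}), and (\ref{eq euler}) holds by hypothesis. Since $P_t\exp(Y_{t+1})\ge2n$, we have $P_{t+1}\ge n$, and so
\begin{equation}\label{eq step}
0\le\ln P_t+Y_{t+1}-\ln P_{t+1}\le1/n.
\end{equation}
Let $\tau^*$ be the first date at which either condition fails. Then $\tau'-\tau^*\ge k$ and $|\ln(P_{\tau^*}/P^*)|\le D+b+1$.

Call the dates in $(\tau^*,\tau']$ exceptional. On them, let $\ln P_t$ move linearly from $\ln P_{\tau^*}$ to $\ln P_{\tau'}=\ln P^*$, leave $z$ unchanged, and define growth and returns by
\begin{equation}\label{eq reset}
\delta(G^\ve_{t+1})^{\rho}(1+P_{t+1})=P_t,\qquad R^\ve_{t+1}=\delta^{-1}(G^\ve_{t+1})^{1/\psi}\iota.
\end{equation}
These are known at date $t$, as is the fact that $t+1$ is exceptional. By (\ref{eq budget}) the wealth return equals $1/B_{t+1}$, as does every observed return. So $M_{t+1}=B_{t+1}$, equation (\ref{eq euler}) holds, and $u^\ve_{t+1}=\psi\ln\delta$.

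Every block starts and ends at $P^*$, so $(X^\ve,K)$ is a time-invariant function of $(X,R_w)$ and the renewal process. It is therefore stationary and ergodic. Also $|\ln(P_t/P^*)|\le D+b+1$ and $P_t\ge1$ at all dates. On exceptional dates (\ref{eq reset}) gives
\begin{equation}\label{eq size}
|\rho\,\Delta c_t^\ve|\le|\ln\delta|+\ln2+(D+b+1)/k .
\end{equation}
We thus have an economy, and (b) holds. When $D=k$, the right side of (\ref{eq size}) is at most $|\ln\delta|+\ln2+b+2$, which gives (c).

By (\ref{eq step}), $\tau^*<\tau+n$ requires some partial sum of the first $n$ values of $Y$ in the block to exceed $D-1$ in absolute value. The blocks are independent of $Y$, so a given date is exceptional with probability at most
\[
\frac{k+1}{n}+\PP\Big(\max_{j\le n}|Y_1+\dots+Y_j|>D-1\Big).
\]
The first term tends to $\ve/4$ as $n\to\infty$. The second is zero if $D=nb+1$, and tends to zero by the ergodic theorem if $\E[Y_t]=0$. Taking $n$ large gives (a).
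\end{proof}

The next two theorems use the following observation. Let $m_{t+1}>0$ satisfy $\E_t[m_{t+1}R_{t+1}]=\iota$. Let $\xi_{t+1}>0$ be independent of $(X_{t+1},m_{t+1})$ given $\cF_t$, with
\begin{equation}\label{eq noise}
\E_t[\xi_{t+1}]=1,\qquad \E_t[\xi_{t+1}^q]=s_t,\qquad\text{where } s_t=1/\E_t[(m_{t+1}/B_{t+1})^q].
\end{equation}
Define
\begin{equation}\label{eq Rw}
R_{w,t+1}=(m_{t+1}\xi_{t+1})^{1/(\vp-1)}B_{t+1}^{-q}.
\end{equation}
Then $M_{t+1}=m_{t+1}\xi_{t+1}$ and $L_{t+1}=(m_{t+1}\xi_{t+1}/B_{t+1})^q$, so (\ref{eq euler}) holds.

\begin{proof}[Proof of Theorem \ref{thm sharp}]
(\emph{i}) Let $(I_t)$ be i.i.d.\ Bernoulli variables with mean $p\in(0,1)$, independent of $X$, and let $\cF_t$ be generated by $(X_j,I_j)_{j\le t}$. Then $\ln s_t$ is bounded. By (\ref{eq primal}), $s_t\le1$ if $0<q<1$ and $s_t\ge1$ otherwise. For $x\ge0$ define
\[
f_p(x)=\frac{1-p+p\exp(qx)}{\{1-p+p\exp(x)\}^q}.
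\]
We have $f_p(0)=1$ and $(\ln f_p)'(x)=q\{h(qx)-h(x)\}$, where $h(x)=p\exp(x)/\{1-p+p\exp(x)\}$ is strictly increasing. So $f_p$ decreases strictly to $p^{1-q}$ if $0<q<1$, increases strictly to $p^{1-q}$ if $q>1$, and increases strictly to infinity if $q<0$. For small $p$, and for every $p$ when $q<0$, the equation $f_p(x_t)=s_t$ therefore has a unique solution $x_t\ge0$, and it is bounded. Put
\[
\xi_{t+1}=\frac{\exp(x_tI_{t+1})}{1-p+p\exp(x_t)}.
\]
This satisfies (\ref{eq noise}), so Lemma \ref{lem complete} applies to (\ref{eq Rw}).

(\emph{ii}) We have $\E[(m_{t+1}/B_{t+1})^q|\cX_t]=\delta^{-q}\E[(m_{t+1}G_{t+1}^{1/\psi})^q|\cX_t]$. As $\delta\to0$, this tends uniformly to zero if $0<\vp<1$, where $q<0$. It tends uniformly to infinity if $\vp<0$, where $q>0$.

(\emph{iii}) Here $q<0$. By Lemma \ref{lem complete}(c), it suffices to find $p$ such that $\mu(p)=\E[\ln R_{w,t}-\Delta c_t]$ is zero. The solution $x_t$ is continuous in $(p,s_t)$, so $\mu$ is continuous on $(0,1)$. Let $Q=q\ln\delta$, which tends to infinity as $\delta\to0$. With $O(1)$ denoting terms bounded uniformly in $p$ and $\delta$,
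\[
\ln s_t=Q+O(1),\qquad \mu(p)=-Q-\frac{\E[\ln\xi_t]}{1-\vp}+O(1).
\]
Given $\cF_t$, $\xi_{t+1}$ takes a value $\xi_-\le1$ with probability $1-p$, and a value in $[1,1/p]$ otherwise. From $\E_t[\xi_{t+1}^q]=s_t$ we get $s_t\le\xi_-^q\le s_t/(1-p)$. Hence
\[
\frac{1-p}{q}\ln\frac{s_t}{1-p}\le\E_t[\ln\xi_{t+1}]\le\frac{1-p}{q}\ln s_t+p\ln\frac1p .
\]
Both bounds tend to zero as $p\to1$, so $\limsup_{p\to1}\mu(p)\le-Q+O(1)$. Since $-1/\{q(1-\vp)\}=1/\vp$, the upper bound also gives $\mu(p)\ge\{(1-p)/\vp-1\}Q+O(1)$. So for all small $\delta$, $\mu$ is positive at $p=(1-\vp)/2$ and negative near $p=1$, and it has a zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor power}]
Fix a small $\delta$ as in Theorem \ref{thm sharp}. By property (b), the residuals $u^\ve$ are bounded uniformly in $\ve$. If $0<\vp<1$, so is $X^\ve$. Let $b$ be the bound. A level $\alpha$ test based on $T$ observations rejects under $X$ with probability at most $\alpha+T\ve$. Now let $\ve\to0$.
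\end{proof}

\begin{proof}[Proof of Theorem \ref{thm noeq}]
As $q\notin\{0,1\}$, the functions $1,x,x^q,\ln x$ are linearly independent on $(0,\infty)$. Choose four points at which their matrix of values is nonsingular. The span of these functions is invariant to rescaling $x$, so we may assume that the points average to one. Let $\xi^0$ be uniform on them. Then every vector close to $(1,\E[(\xi^0)^q],\E[\ln\xi^0])$ equals $(\E[\xi],\E[\xi^q],\E[\ln\xi])$ for a unique law on the four points, and this law depends continuously on the vector. Put $s^0=\E[(\xi^0)^q]$, and define positive constants $G^0$ and $R^0$ by
\begin{equation}\label{eq base}
\rho\ln G^0=\frac{q\E[\ln\xi^0]-\ln s^0}{\vp}-\ln\delta,\qquad \big\{\delta(G^0)^{-1/\psi}R^0\big\}^q=s^0.
\end{equation}

Let $X$ satisfy Assumption \ref{as data}. For $\tau\in[0,1]$ define $X^{(\tau)}$ as follows. Independently at each date, keep $X_t$ with probability $\tau$. Otherwise keep $z_t$, replace $G_t$ by $G^0$, and replace $R_t$ by an independent uniform draw from $[R^0/2,3R^0/2]^d$. Let $\cF_t$ be generated by $X$, these randomisations, and a further independent uniform sequence used to draw $\xi$, all up to date $t$. In what follows, $G$, $R$ and $B$ refer to $X^{(\tau)}_{t+1}$, and $O(\tau)$ terms are uniform over histories.

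For small $\tau$ the matrix $\E_t[RR']$ is uniformly nonsingular, and
\[
m_{t+1}=1/R^0+R'\,\E_t[RR']^{-1}\big(\iota-\E_t[R]/R^0\big)=1/R^0+O(\tau)
\]
is positive and satisfies $\E_t[m_{t+1}R]=\iota$. By (\ref{eq base}), $s_t=s^0+O(\tau)$. With $R_w$ given by (\ref{eq Rw}),
\[
\E_t[\ln(R_{w,t+1}/G)]=\frac q\vp\big(\E_t[\ln(m_{t+1}/B)]+\E_t[\ln\xi_{t+1}]\big)-\ln\delta-\rho\,\E_t[\ln G].
\]
By (\ref{eq base}) again, this vanishes at a value of $\E_t[\ln\xi_{t+1}]$ equal to $\E[\ln\xi^0]+O(\tau)$. So for all small $\tau$ we can choose the conditional law of $\xi_{t+1}$ on the four points such that (\ref{eq noise}) holds and $\E[\ln(R_{w,t+1}/G)]=0$.

Lemma \ref{lem complete}(a) and (c) now provide economies whose observables are uniformly bounded and agree with $X^{(\tau)}$ on dates $1,\dots,T$ with probability tending to one. The mean of $g$ is zero in each of them, so $\E[g(X_1^{(\tau)},\dots,X_T^{(\tau)})]=0$ for all small $\tau$. This expectation is a polynomial in $\tau$ of degree at most $T$. It therefore also vanishes at $\tau=1$, where $X^{(1)}=X$.
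\end{proof}

\section{Proof for Section \ref{sec bound}}

\begin{proof}[Proof of Theorem \ref{thm bound}]
Let $\bar h=(\gamma-1)^2\omega^2/2$, $P_t=K_t-1$ and $b=\delta\exp(\rho\E[\Delta c_t]+\bar h/\vp)$. We first show that
\begin{equation}\label{eq logK}
\E[\ln(K_t/P_t)]\ge-\ln b.
\end{equation}
This is immediate if $b\ge1$, so let $b<1$. Write $\|\cdot\|_{\vp,t}$ for the $L^\vp$ norm conditional on $\cF_t$, and let $\bar K$ bound $K_t$. Iterating (\ref{eq K}) with Minkowski's inequality,
\[
P_t\le\sum_{j=1}^{n-1}\delta^j\|(C_{t+j}/C_t)^\rho\|_{\vp,t}+\bar K\delta^n\|(C_{t+n}/C_t)^\rho\|_{\vp,t}.
\]
By Jensen's inequality and Assumption \ref{as lrr}, $\delta^j\|(C_{t+j}/C_t)^\rho\|_{\vp,t}$ has mean at most $b^j$. Letting $n\to\infty$ gives $\E[P_t]\le b/(1-b)$. The function $\ln(1+1/P)$ is convex and decreasing, so (\ref{eq logK}) follows. By (\ref{eq L}) and stationarity,
\[
\E[\ln L_{t+1}]=\vp\big(\ln\delta+\rho\E[\Delta c_t]+\E[\ln(K_t/P_t)]\big)\ge-\bar h,
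\]
which is (\ref{eq entropy}).

Next, $\ln(B_{t+1}R_{1,t+1})=\ln\delta-u_{t+1}/\psi$ and $M_{t+1}=B_{t+1}L_{t+1}^{1/q}$, with $q>1$. Define
\[
V_{1,t}=-\E_t[\ln(M_{t+1}R_{1,t+1})],\qquad V_{2,t}=-\E_t[\ln L_{t+1}]/q.
\]
Both are nonnegative, by (\ref{eq euler}) and Jensen's inequality, and
\[
\E_t[u_{t+1}]/\psi-\ln\delta=V_{1,t}-V_{2,t}.
\]
By (\ref{eq entropy}), $\E[V_{2,t}]\le\bar h/q$. By (\ref{eq dual}) and Assumption \ref{as lrr},
\[
0\le\ln\E[(B_{t+1}R_{1,t+1})^\vp]\le\vp\big(\ln\delta-\E[u_t]/\psi\big)+\tfrac12(\vp/\psi)^2\sigma^2.
\]
Hence both $\E[V_{1,t}]$ and $\E[V_{2,t}]$ are at most $\bar V=\bar h/q+\vp\sigma^2/(2\psi^2)$. For any $V\ge0$, the covariance of $\tilde z_t$ with $V$ lies between $-\E[\tilde z_t]\E[V]$ and $(1-\E[\tilde z_t])\E[V]$. Therefore
\[
|\textup{Cov}(\tilde z_t,u_{t+1})|=\psi\,|\textup{Cov}(\tilde z_t,V_{1,t}-V_{2,t})|\le\psi\bar V.
\]
Substituting $\psi/q=(\gamma\psi-1)/(\gamma-1)$ and $\vp/\psi=(\gamma-1)/(1-\psi)$ gives (\ref{eq bias}).
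\end{proof}

\end{document}
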